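\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\df}{d_{\rm f}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Amplitude and fluctuations of ranked clusters in correlated percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mass $S_r$ of the $r$th largest cluster in critical percolation with
random-walk correlations. Simulations of the sites left unvisited by a random walk on a
lattice of size $L^3$ suggest a mean mass proportional to $L^{5/2}/r^{5/6}$. For the
sign clusters of the Gaussian free field on the cable lattice, which are believed to be
in the same universality class, we prove that $S_r/(AL^3/r)^{5/6}\to1$ throughout the
range $1\ll r\ll L^3$, with a nonrandom amplitude $A$, and that $S_r/L^{5/2}$ has a limit
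law at every fixed rank. Analogous laws hold in four and five dimensions. In three
dimensions the first relative correction is of order $r^{-1/3}$ and is governed by one
non-Gaussian variable common to all large ranks. For the random walk model itself we find
the exact leading finite-size correction and the limit law of the number of clusters of
any mass up to a small power of $L$. The exponents of that model remain unproved.
\end{abstract}

\maketitle

\section{Random walk and free field percolation}\label{sec:intro}

Bernoulli percolation, with its independently occupied sites, is the reference case for
the statistics of critical clusters~\cite{SA}. Correlations that decay slowly enough lead
to different exponents~\cite{Weinrib}. This paper deals with two models whose correlations
decay like the Green function $G(x)$ of a simple random walk (RW), i.e., the mean number of
visits to $x$ by a walk that starts at the origin. In $d\ge3$ dimensions $G(x)$ falls off as
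$|x|^{2-d}$, and in $d=3$ it is asymptotic to $3/(2\pi|x|)$.

In the {\em RW model}~\cite{Abete,KK} a walk with a uniform starting point makes
$\lfloor uL^3\rfloor$ steps on a periodic cubic lattice of side $L$. Clusters are formed
by the {\em vacant} sites, those that the walk misses. As $L\to\infty$ the local picture
converges to the vacant set of random interlacements~\cite{Sznitman,Windisch}, defined by
\begin{equation}\label{eq:RI}
\Pr(K\text{ is vacant})=e^{-u\cp K}
\end{equation}
for finite sets $K$. The {\em capacity} $\cp K$ is the sum of the entries of $G_K^{-1}$,
where $G_K$ is the matrix $G(x-y)$ restricted to $K$. The threshold is found numerically at
$u_c\approx3.15$. The accepted exponents $\beta=1$ and $\nu=2/(d-2)$
\cite{Weinrib,KK,Chalhoub} correspond to the fractal dimension
\begin{equation}\label{eq:df}
\df=(d+2)/2 .
\end{equation}
Below, Eq.~\eqref{eq:df} serves as the definition of $\df$.

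In the {\em cable model} of Lupu~\cite{Lupu} every bond of the infinite lattice is a
segment. A centered Gaussian field $\phi$ with covariance $G$ on the sites is continued
along the bonds by independent Brownian bridges, which gives the free field of the cable
lattice. A cluster $K$ is the closure of a component of $\{\phi\ne0\}$ that contains a site,
and its mass $|K|$ is its number of sites. Equivalently, neighbors $x,y$ are joined with
probability $1-\exp[-(\phi_x\phi_y)_+/d]$. This model is exactly critical, and
simulations place the RW model in its universality class~\cite{Chalhoub}. We treat it in
$d=3,4,5$. Positive constants $c,C$ may change from line to line. They depend only on
$d$ or, in the RW model, on $u$.

Section~\ref{sec:ranks} reviews what is known about ranked clusters and states the results.
In Sec.~\ref{sec:counts} we count the large clusters of the cable model, and in
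Sec.~\ref{sec:masses} we convert the counts into laws for the ranked masses.
Section~\ref{sec:RW} treats the RW model, and Sec.~\ref{sec:disc} discusses what remains open.

\section{Cluster ranks and masses}\label{sec:ranks}

Let $S_1\ge S_2\ge\dots$ be the cluster masses in a sample, padded with zeros, and let
$M_r=\av{S_r}$. We write $N(s)$ for the number of clusters in the sample with mass at least
$s$, and $Q(s)$ for the number per site of such finite clusters on the infinite lattice.
Jan {\em et al.}~\cite{Jan} studied ranked clusters in Bernoulli percolation, where
equating $r$ with $L^dQ(M_r)$ predicts a power of $L^d/r$. Sen~\cite{Sen} reported nearly
Gaussian distributions of the ranked masses in two dimensions, and Borgs
{\em et al.}~\cite{Borgs} obtained their order at fixed rank under scaling hypotheses.

Halifa Levi and Kantor~\cite{HK} carried this argument over to the RW model and tested
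the prediction $M_r\sim L^{5/2}/r^{5/6}$ for $L\le512$. The power of $L$ came out
accurately. The effective power of $r$ drifted with $L$ and had to be extrapolated, to
$0.846$. They attributed the drift to the unknown finite-size cutoff of the
cluster-size distribution.

More is known for the cable model. The cluster $K_0$ of the origin satisfies
(Theorem~1.1 of Ref.~\cite{DPR24}; see also Ref.~\cite{CDiic})
\begin{equation}\label{eq:tail}
c\,s^{1-d/\df}\le\Pr(|K_0|\ge s)\le C\,s^{1-d/\df},\qquad s\ge1,
\end{equation}
and the largest cluster in a box has mass of order $L^{\df}$. Closest to our subject is
Theorem~1.1 of Drewitz, Pr\'evost and Rodriguez~\cite{DPR26}. It gives the number of large
clusters in a box up to a random factor that is tight in $(0,\infty)$. Cai and
Ding~\cite{CD26} proved that the clusters have a scaling limit as sets, and found
the asymptotics of the diameter distribution and of multipoint connectivities.
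These statements do not give an amplitude for the rank--size law, its corrections, or its
fluctuations. Fluctuations have been studied for related quantities. McAuley and
Muirhead~\cite{MM} found Gaussian and non-Gaussian limits for the total number of
clusters of the discrete free field at noncritical levels. Dey and Kim~\cite{DK}
analyzed the mean and variance of the number of vacant sites in the RW model.

For the cable model our sample consists of the clusters contained in the open cube
$\Lambda=(0,L)^d$. We first obtain, in $d=3,4,5$,
\begin{equation}\label{eq:bounds}
c\,(L^d/r)^{\df/d}\le M_r\le C\,(L^d/r)^{\df/d},\qquad 1\le r\le cL^d,
\end{equation}
which is a counterpart for mean masses of the estimate in Ref.~\cite{DPR26}. Our main
result replaces these bounds by limits. There is a constant $0<A<\infty$,
depending only on $d$, such that $s^{d/\df}Q(s)\to A$ as $s\to\infty$, and
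\begin{equation}\label{eq:sharp}
\left\langle\left|\frac{S_r}{(AL^d/r)^{\df/d}}-1\right|\right\rangle\to0
\qquad\text{whenever } r\to\infty \text{ and } L^d/r\to\infty .
\end{equation}
No relation between the two rates is required. At fixed ranks, the variables $S_r/L^{\df}$
converge jointly in law to limits $X_r$, and $M_r/L^{\df}\to\av{X_r}\in(0,\infty)$.

In $d=3$ we also find the next term. There are constants $\alpha_1,\alpha_2>0$ such that
\begin{equation}\label{eq:second}
X_r=\left(\frac Ar\right)^{5/6}
\left[1-\frac{\alpha_1+\alpha_2Z+\varepsilon_r}{r^{1/3}}\right],
\qquad \av{|\varepsilon_r|}\to0\ \text{ as } r\to\infty .
\end{equation}
The variable $Z$ does not depend on $r$. It is the limit of $W/L^2$, where
\begin{equation}\label{eq:Z}
W=\sum_{x\in\Lambda}[\phi_x^2-G(0)],\qquad
Z\overset{\rm law}{=}\sum_j\gamma_j(\xi_j^2-1).
\end{equation}
The $\xi_j$ are independent standard normal variables, and the $\gamma_j>0$ are the
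eigenvalues of the kernel $3/(2\pi|x-y|)$ on the unit cube. This limit is of the type
studied in Ref.~\cite{DM}, and follows from the convergence of the rescaled kernel $G$ in
the Hilbert--Schmidt norm. It has mean zero and third cumulant $8\sum_j\gamma_j^3>0$, so it
is not Gaussian.

Our last result concerns the RW model and holds at every $u>0$, including $u_c$. Let $F$,
with $|F|\le1$, be a function of the vacant sites in a cube of side $b\ge2$. Let $\Sigma_F$ be
its sum over all $L^3$ translates, and $f(u)$ its mean under the law \eqref{eq:RI}. There is an
$\epsilon_0=\epsilon_0(u)>0$ such that, for $b\le L^{\epsilon_0}$,
\begin{equation}\label{eq:RW}
\Sigma_F=L^3f(u)+uf''(u)L^2(Z_L-\zeta_L)+{\cal R},\qquad
\av{{\cal R}^2}\le b^CL^3\ln L .
\end{equation}
Here $\zeta_L$ is nonrandom and tends to $\zeta\approx1.3547$. The centered variable $Z_L$ is
the same for all $F$, and converges in law to
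\begin{equation}\label{eq:Zp}
Z_{\rm p}=\frac{3}{2\pi^2}\sum_{k\in\mathbb Z^3\setminus\{0\}}\frac{\xi_k^2-1}{k^2}.
\end{equation}
If $F$ equals $1/s$ when the origin lies in a cluster of mass $s$, and zero otherwise, then
$b=2s+1$ and $\Sigma_F$ is the number of clusters of that mass. Thus Eq.~\eqref{eq:RW} gives
the first term of the finite-size cutoff left undetermined in Ref.~\cite{HK}.

\section{Numbers of large clusters}\label{sec:counts}

Besides Eq.~\eqref{eq:tail}, we use the following known facts. Lupu~\cite{Lupu} showed that
two sites are connected with probability
\begin{equation}\label{eq:two}
\Pr(x\leftrightarrow y)=\frac2\pi\arcsin\frac{G(x-y)}{G(0)},
\end{equation}
and that, given $|\phi|$, the signs $\sigma_K$ of the clusters are independent and fair.
He also showed that the clusters are those of a Poisson ensemble of Brownian loops on the
cables, with intensity one half of the loop measure. If the field is pinned to zero on a
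closed set $D$, one keeps only the loops that avoid $D$, so pinning can only lower the
probability of a connection. When the clusters of given sites are revealed one by one, the
remaining field is the field pinned on the revealed clusters~\cite{Lupu,LW}. Finally, a cube of
radius $R'\ge1$ is connected to the boundary of the concentric cube of radius $R\ge R'$ with
probability at most $C(R'/R)^{(d-2)/2}$ (Theorem~1.2 of Ref.~\cite{CDarm}). Distances and
diameters are taken in the maximum norm.

We begin with a local bound. For any pinned set $D$ and any cube of side $R\ge1$,
\begin{equation}\label{eq:local}
\av{\#\{K\text{ meeting the cube}:\ {\rm diam}\,K\ge R\text{ or }|K|\ge R^{\df}\}}\le C .
\end{equation}
This is trivial for bounded $R$. Otherwise, cover the cube and its neighboring sites by a
bounded number of smaller cubes, each connected to distance $R/4$ with probability
at most $1/2$. Reveal the clusters of one small cube in turn. After each cluster that reaches
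this distance, the chance of another is again at most $1/2$. The number of clusters of
diameter at least $R$ therefore has a geometric tail. The other clusters lie in a cube of side
$3R$. The mean number of those with mass at least $R^{\df}$ is at most
$R^{-2\df}\sum_{x,y}\Pr(x\leftrightarrow y)\le C$, with the sum over that cube.

Fix $s\ge1$, and put $\ell=s^{1/\df}$, $\lambda=L/\ell$ and $R_K=\max(\ell,{\rm diam}\,K)$.
Mark each cluster at its lexicographically first site. For a translation-invariant function
$f(K)$, let $[f]$ be the mean of $\sum_Kf(K)$ over clusters of mass at least $s$ marked
at a given site. Thus $Q(s)=[1]$. Equation~\eqref{eq:local} gives
$[\mathbf 1(R_K\ge R)]\le CR^{-d}$ for $R\ge\ell$. Summing over dyadic $R$,
\begin{equation}\label{eq:mom}
[R_K^p]\le C\ell^{p-d}\quad(p=0,\dots,d-1),\qquad
[R_K^d\,\mathbf 1(R_K\le L)]\le C\ln\lambda\quad(\lambda\ge4).
\end{equation}
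Let $w_i(K)$ be the number of lattice planes normal to axis $i$ that $K$ meets, and define
$\omega(s)=[w_1]$ and $\kappa(s)=[\cp K]$, with the capacity taken on the cable lattice.
Since $\cp K\le CR_K^{d-2}$, we have $\kappa\le C\ell^{-2}$.

We also need lower bounds. By Eq.~\eqref{eq:tail}, the event $s\le|K_0|<C_1s$ has
probability at least $cs^{1-d/\df}$ when the constant $C_1$ is large. Dividing by $C_1s$ gives
$Q\ge c\ell^{-d}$. In $d=3$ we use the variational bound $\cp K\ge|K|^2/{\cal E}_K$, where
${\cal E}_K=\sum_{x,y\in K}G(x-y)$. For large $C_1$ the clusters with $R_K\le C_1\ell$ make
up at least half of $Q$. Their contribution to $[{\cal E}_K]$ is at most
$\sum_{|y|\le C_1\ell}G(y)\Pr(0\leftrightarrow y)\le C\ell$. The Cauchy--Schwarz inequality
then gives $\kappa\ge cs^2Q^2/\ell\ge c\ell^{-2}$. As $\cp K\le C\sum_iw_i$ in $d=3$, we have
\begin{equation}\label{eq:order}
c\le\ell^dQ(s)\le C,\qquad\text{and in $d=3$}\qquad
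c\le\ell^2\omega(s),\ \ell^2\kappa(s)\le C .
\end{equation}

The rest of this section proves two estimates. In $d=3,4,5$,
\begin{equation}\label{eq:L2}
\av{(N(s)-L^dQ(s))^2}\le C(\lambda^d+\lambda^{2d-2}),
\end{equation}
and in $d=3$, for $\lambda\ge4$,
\begin{equation}\label{eq:N}
N(s)=L^3Q(s)-3L^2\omega(s)-\tfrac12\kappa(s)W+{\cal R},\qquad
\av{{\cal R}^2}\le C\lambda^3\ln\lambda .
\end{equation}
Both are uniform in $s$ and $L$. By Eq.~\eqref{eq:order}, the two middle terms on the right of
Eq.~\eqref{eq:N} are of order $\lambda^2$, and so dominate ${\cal R}$.

The mean is found by counting the translates of a cluster that fit into $\Lambda$. For
$t_i\ge0$ we have $|\prod_i(1-t_i)_+-1+\sum_it_i|\le(\sum_it_i)^2$, and therefore
\begin{equation}\label{eq:mean}
\av{N}=\Big[\prod_i(L-w_i)_+\Big]=L^dQ-dL^{d-1}\omega+O(\lambda^{d-2}).
\end{equation}
For $\lambda<4$ we reveal one counted cluster and apply Eq.~\eqref{eq:local} to the others.
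This gives $\av{N^2}\le C\av N\le C\lambda^d$, which proves Eq.~\eqref{eq:L2} in that case.
From now on $\lambda\ge4$.

The variance follows from an exact formula for pairs. Let $\rho$ be the intensity measure
of the clusters, and $\rho_K$ the same measure for the field pinned on $K$. Ordered pairs of
distinct clusters have intensity $\rho(dK)\rho_K(dK')$. Let $m(K,K')$ be the measure of
loops that meet both sets. A cluster $K'$ of the loops avoiding $K$ remains a cluster of the
full ensemble exactly when no loop meets both $K$ and $K'$. The loops meeting $K$ are
independent of the others, so this has probability $e^{-m/2}$. For disjoint sets, then,
\begin{equation}\label{eq:pair}
\rho_K(dK')=e^{m(K,K')/2}\rho(dK').
\end{equation}
This is a form of the restriction property familiar from planar loop ensembles~\cite{SW}.

Suppose $K,K'$ contain sites $x,x'$, have diameters at most $R$, and
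$|x-x'|\ge C_0R$ with $C_0$ a large constant. Let $H(y,y')$ be the probability that a walk from
$y\in K$ first enters $K'$ at $y'$, and let $H'$ be the reverse kernel. Cutting loops at their
successive passages between the sets gives $m=\sum_{j\ge1}\tr(HH')^j/j$~\cite{LeJan}.
The function $H(\cdot,y')$ is nonnegative and harmonic within distance $|x-x'|/2$ of $x$. By
the Harnack and gradient estimates~\cite{LL}, $H(y,y')$ equals $H(x,y')$ up to a relative
error $O(R/|x-x'|)$. To the same accuracy, the last-exit decomposition gives
$\sum_{y'}H(x,y')=G(x-x')\cp K'$. The same holds for $H'$, so
\begin{equation}\label{eq:m}
m\ \text{ and }\ \tr HH'\ \text{ both equal }\
\cp K\,\cp K'\,G(x-x')^2\,\big(1+O(R/|x-x'|)\big).
\end{equation}

Now $\Var N$ is $\av N$ plus the integral of $\rho(dK)\rho_K(dK')-\rho(dK)\rho(dK')$ over
pairs of counted clusters. Call a pair {\em near} if its marks obey
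$|x-x'|<C_0\max(R_K,R_{K'})$, and {\em far} otherwise. Both pair measures are symmetric, so
for near pairs we may take $R_K\ge R_{K'}$ at the cost of a factor 2. Given $K$, the partner
meets one of $C(R_K/\ell)^d$ cubes of side $\ell$. We apply Eq.~\eqref{eq:local}, with $D=K$
or with $D$ empty, and then Eq.~\eqref{eq:mom}. Near pairs thus contribute
$O(\lambda^d\ln\lambda)$. By Eqs.~\eqref{eq:pair} and \eqref{eq:m}, far pairs contribute at most
\[
CL^d\kappa^2\sum_{\ell\le|y|\le L}|y|^{4-2d}\le C\lambda^{2d-2}.
\]
Together with Eq.~\eqref{eq:mean}, this proves Eq.~\eqref{eq:L2}.

In $d=3$ we keep the leading term $\frac12\cp K\cp K'\,G^2$ of the far pairs. The relative error in
Eq.~\eqref{eq:m}, which also absorbs the expansion of the exponential, costs
$CL^3[R_K^2][R_K]\ln\lambda$. Extending the leading term to near pairs costs
$CL^3[R_K^2][R_K]$. The clusters marked in $\Lambda$ but not contained in it have mean total
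capacity at most $CL^2[R_K^2]$. Since $\sum_{y\in\Lambda}G(x-y)^2\le CL$, including
them costs $C\kappa L^3[R_K^2]$. All three costs are $O(\lambda^3\ln\lambda)$, so
\begin{equation}\label{eq:var}
\Var N=\tfrac12\kappa^2I+O(\lambda^3\ln\lambda),\qquad I=\sum_{x,y\in\Lambda}G(x-y)^2 .
\end{equation}

To identify the fluctuating variable, divide the sites of $\Lambda$ into boxes $B$ with sides
between $\ell$ and $4\ell$. Let $W_\ell$ be $\sum_B|B|^{-1}(\sum_{y\in B}\phi_y)^2$ minus its
mean. Averaging $G(x-y)$ over pairs of boxes is an orthogonal projection in the
Hilbert--Schmidt norm. The part it removes has squared norm at most
$CL^3(\sum_{|y|\le C\ell}G(y)^2+\ell^2\sum_{|y|>\ell}|y|^{-4})\le CL^3\ell$. Wick's theorem gives
\begin{equation}\label{eq:Wl}
\Var(W-W_\ell)\le CL^3\ell,\qquad \Var W_\ell=2I+O(L^3\ell).
\end{equation}
Given a cluster $K$ and the field on it, the field elsewhere is centered with the pinned
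covariance $G^K$. Summing over counted clusters,
\begin{equation}\label{eq:cov}
\Cov(N,W_\ell)=\Big\langle\sum_K\sum_B\frac1{|B|}\Big(\sum_{y\in K\cap B}\phi_y\Big)^2\Big\rangle
-\int\rho(dK)\sum_B\frac1{|B|}\sum_{y,y'\in B}(G-G^K)(y,y').
\end{equation}
Because the signs are independent, the first term is at most
$\sum_B|B|^{-1}\av{(\sum_{y\in B}\phi_y)^2}\le CL^3/\ell$.

In the second term, the boxes within distance $C_0R_K$ of the mark $x$ give at most
$CR_K^3/\ell$, since $0\le G-G^K\le G$. In the other boxes, decomposing the walk at its first
visit to $K$ gives
\[
(G-G^K)(y,y')=\cp K\,G(x-y)^2\big(1+O(R_K/|x-y|)\big).
\]
Summing this error, and extending the leading term to all $y\in\Lambda$, costs
$CR_K^2\ln\lambda$. We integrate with Eq.~\eqref{eq:mom} and treat the clusters not contained
in $\Lambda$ as before. The result is $\Cov(N,W_\ell)=-\kappa I+O(L^3\ell^{-1}\ln\lambda)$. Hence
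\[
\Var\big(N+\tfrac12\kappa W_\ell\big)=\big(\tfrac12-1+\tfrac12\big)\kappa^2I
+O(\lambda^3\ln\lambda)=O(\lambda^3\ln\lambda).
\]
With Eqs.~\eqref{eq:mean} and \eqref{eq:Wl}, this proves Eq.~\eqref{eq:N}.

\section{Limits of the ranked masses}\label{sec:masses}

The events $S_r\ge s$ and $N(s)\ge r$ coincide. Markov's inequality therefore gives
$\Pr(S_r\ge s)\le CL^ds^{-d/\df}/r$. Since $d>\df$, this proves the upper bound in
Eq.~\eqref{eq:bounds} and shows that $S_r(r/L^d)^{\df/d}$ is uniformly integrable.
For the lower bound choose $s$ so that $\lambda^d=C_1r$ with $C_1$ large, which is possible for
$r\le L^d/C_1$. Then $L^dQ\ge2r$, and Eq.~\eqref{eq:L2} gives $\Pr(N(s)<r)\le1/2$.

To obtain amplitudes we use Theorem~1.1 of Ref.~\cite{CD26}. Take any open cube and any
$\epsilon>0$, and consider the finite family of rescaled clusters $K/L$ that lie in the cube and have
diameter above $\epsilon$. The theorem states that this family converges in law as
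$L\to\infty$, cluster by cluster in the Hausdorff distance, to the corresponding family in a
translation-invariant continuum ensemble.

Hausdorff distance does not control mass, so we must show that the masses can be read off
from the shapes. Planar results of this kind are found in Refs.~\cite{GPS,ALS}. Our argument
combines the independence of the cluster signs with the principle~\cite{DM} that a sum of
local functions of a strongly correlated Gaussian field is dominated by its linear part.

The first such function is $\sgn\phi_x$. With $c_0=\sqrt{2/(\pi G(0))}$, the variables
$\sgn\phi_x-c_0\phi_x$ have covariance $(2/\pi)(\arcsin t-t)=O(t^3)$, where
$t=G(x-y)/G(0)$. In any cube $B$ of side $R\ge2$, therefore,
\begin{equation}\label{eq:sgn}
\Big\langle\Big(\sum_K\sigma_K|K\cap B|-c_0\sum_{x\in B}\phi_x\Big)^2\Big\rangle\le CR^d\ln R .
\end{equation}

The second function depends only on shapes and signs. Fix a small $\epsilon$, let
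$b=\lfloor\epsilon L\rfloor$ with $L$ large, and define for each site $y$
\[
\chi_y(K)=\min\Big\{1,\ \Big(2-\frac{{\rm dist}(y,K)}b\Big)_+,\
\Big(\frac{{\rm diam}\,K}b-1\Big)_+\Big\},\qquad
F_y=\max_{K:\,\sigma_K=+1}\chi_y(K).
\]
The variable $F_y$ increases with $\phi$. It depends only on the field in the cube of radius
$5b$ about $y$. Indeed, if a cluster with $\chi_y>0$ leaves this cube, its piece nearest to $y$
has diameter at least $3b$ and gives the same $\chi_y$. Averaging over the bridges leaves an
increasing function of the site values. By Gaussian integration by parts, its linear part is
$\sum_{|z|\le5b}\eta_z\phi_{y+z}$ with all $\eta_z\ge0$. Put $\eta=\sum_z\eta_z$ and
$\Delta_y=F_y-\av{F_y}-\sum_z\eta_z\phi_{y+z}$.

For two distant cubes the bridges are independent and can be averaged out. What remains of
$\Delta_y$ has only Hermite components of order two or more. Hence
$|\Cov(\Delta_y,\Delta_{y'})|\le\varrho^2$, where $\varrho$ is the largest correlation between
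linear functions of the site values in the two cubes~\cite{Janson}. The hitting kernels $H,H'$
of the cubes are the regression matrices of the field, so $\varrho^2$ is the top eigenvalue of
$HH'$, whose spectrum is nonnegative. By Eq.~\eqref{eq:m},
$\varrho^2\le C(b/|y-y'|)^{2d-4}$. Using $2d-4\ge d-1$, and the bound 1 for nearby cubes, we get
\begin{equation}\label{eq:Delta}
\Var\sum_{y\in\Lambda}\Delta_y\le C\epsilon^{d-1}L^{2d}.
\end{equation}

Next we show that the linear part is not small:
\begin{equation}\label{eq:eta}
\eta\ge c\,b^{(d-2)/2}.
\end{equation}
Take $\ell=C_1b$. Call a cluster {\em good} if its mass is at least $\ell^{\df}$ and its diameter
is between $2b$ and $C_1\ell$. Clusters of that mass have density at least $c\ell^{-d}$. Those
that are too wide have density at most $C(C_1\ell)^{-d}$. Those that are too narrow have density
at most $\ell^{-2\df}\sum_{|y|\le2b}\Pr(0\leftrightarrow y)\le CC_1^{-2}\ell^{-d}$. For a large
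fixed $C_1$, the number $J$ of good clusters marked within distance $b$ of the origin thus has
$\av J\ge c$. These clusters have $\chi_0=1$ and lie in a cube $B$ of side $Cb$.

Let $n\ge J$ be the number of clusters with $\chi_0>0$. It has a geometric tail, by the proof of
Eq.~\eqref{eq:local}, so $\av{J2^{-n}}\ge c$. Given the unsigned clusters, the mean of
$F_0\sigma_K$ is nonnegative for every $K$. It is at least $2^{-n}$ if $\chi_0(K)=1$, because
$\sigma_K$ then decides $F_0$ when the other $n-1$ signs are negative. The covariance of $F_0$
with $\sum_K\sigma_K|K\cap B|$ is therefore at least $cb^{\df}$. By Eq.~\eqref{eq:sgn} it is at most
$Cb^2\eta+C(b^d\ln b)^{1/2}$. This proves Eq.~\eqref{eq:eta} for large $b$.

The linear part of $\eta^{-1}\sum_{y\in\Lambda}F_y$ differs from $\sum_{x\in\Lambda}\phi_x$ only
within distance $5b$ of the boundary, with coefficients bounded by 1. The difference has variance
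at most $C\epsilon L^{d+2}$. Set $\Phi=L^{-d}\sum_{y\in\Lambda}(F_y-\av{F_y})$ and
$\vartheta=c_0L^{d-\df}/\eta\le C\epsilon^{-(d-2)/2}$.
Equations~\eqref{eq:sgn}--\eqref{eq:eta} show that
$L^{-\df}\sum_K\sigma_K|K\cap\Lambda|-\vartheta\Phi$ has mean square at most $C\epsilon$ for large $L$.
Let $t_K$ be the mean of $\sigma_K\Phi$ given the unsigned clusters. The signs are
orthonormal, so Bessel's inequality gives $\sum_Kt_K^2\le1$ and
\begin{equation}\label{eq:Bessel}
\Big\langle\sum_K\big(L^{-\df}|K\cap\Lambda|-\vartheta t_K\big)^2\Big\rangle\le C\epsilon .
\end{equation}

By the crossing bound, with probability close to 1 all clusters within distance $2b$ of
$\Lambda$ lie in a concentric cube larger by a fixed factor. On this event the $t_K$ are, up to
vanishing Riemann-sum errors, continuous functions of the rescaled clusters of diameter above
$\epsilon/2$ in that cube. The condition $K\subset\Lambda$ is almost surely continuous too:
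by translation invariance, no limiting cluster has an extreme coordinate equal to 0 or 1.
The scaling limit theorem thus shows that $\av{\sum_Kt_K^2}$ converges, and that the ranked
$t_K$ with $K\subset\Lambda$ converge in law.

The factor $\vartheta$ is fixed by normalization. By Eq.~\eqref{eq:two},
$L^{-2\df}\av{\sum_K|K\cap\Lambda|^2}$ has a positive limit. For small $\epsilon$ the limit of
$\av{\sum_Kt_K^2}$ is then positive as well, by Eq.~\eqref{eq:Bessel} and the bound on
$\vartheta$. The triangle inequality lets us replace $\vartheta^2$ by the ratio of these two
limits, which does not depend on $L$, at the cost of a larger $C$. Ranking does not increase the
distance between square-summable sequences. So $(S_r/L^{\df})_{r\ge1}$ is within $C\epsilon$ in
mean square of a sequence that converges in law. Since $\epsilon$ is arbitrary, its laws are
Cauchy in the Prokhorov metric and converge to the law of some $(X_r)$. Uniform integrability and
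Eq.~\eqref{eq:bounds} give $M_r/L^{\df}\to\av{X_r}\in(0,\infty)$.

We can now extract the amplitudes. Put $s=tL^{\df}$, so that $\lambda=t^{-1/\df}$ is fixed.
For all but countably many $t$, $N(s)$ converges in law to $N_\infty(t)=\#\{r:X_r\ge t\}$.
Its second moment is bounded, so $\av N$ and $\av{|N-\av N|}$ converge.
Equation~\eqref{eq:mean} gives $\av N=\lambda^d(\ell^dQ+O(1/\lambda))$. The upper and lower limits of
$\ell^dQ(s)$ along these $s$ therefore differ by at most $C/\lambda$. The same is true along all
$s\to\infty$, because $Q$ is monotone and successive values of $s$ have ratio tending to 1.
Letting $\lambda\to\infty$ shows that $\ell^dQ(s)\to A$.

In $d=3$, the next term of Eq.~\eqref{eq:mean} shows in the same way that $3\ell^2\omega(s)$
has a limit $B_1$. Equation~\eqref{eq:N} gives
\[
\av{|N-\av N|}=\tfrac12\ell^2\kappa\,\lambda^2\av{|W|}/L^2+O\big(\sqrt{\lambda^3\ln\lambda}\big),
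\]
and $\av{|W|}/L^2\to\av{|Z|}>0$, so $\frac12\ell^2\kappa(s)$ has a limit $B_2$. All three limits are
positive and finite by Eq.~\eqref{eq:order}.

To prove Eq.~\eqref{eq:sharp}, take $s=y(AL^d/r)^{\df/d}$ with $y>0$ fixed. Both $s$ and $\lambda$
diverge, so Eq.~\eqref{eq:L2} gives $N(s)/r\to y^{-d/\df}$ in probability. Hence
$\Pr(S_r\ge s)$ tends to 1 for $y<1$ and to 0 for $y>1$. Uniform integrability completes the proof.

For Eq.~\eqref{eq:second}, take a subsequence along which the masses and $W/L^2$ converge
jointly. Fatou's lemma applied to Eq.~\eqref{eq:N} gives, for small $t$,
\begin{equation}\label{eq:Ninf}
N_\infty(t)=At^{-6/5}-(B_1+B_2Z)\,t^{-4/5}+O\big(t^{-3/5}|\ln t|^{1/2}\big)
\end{equation}
in root mean square. The exceptional $t$ are included by left continuity. Define
$Y_r=r^{1/3}\big(X_r(r/A)^{5/6}-1\big)$ and $\alpha_i=\frac56A^{-2/3}B_i$. For fixed $y$ and
$t=(A/r)^{5/6}(1+yr^{-1/3})$, Eq.~\eqref{eq:Ninf} becomes
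\[
N_\infty(t)-r=-\tfrac65r^{2/3}\big(y+\alpha_1+\alpha_2Z+o(1)\big)
\]
in probability. The left side is nonnegative exactly when $Y_r\ge y$. Therefore
$Y_r\to-\alpha_1-\alpha_2Z$ in probability. This also determines $Z$ from the $X_r$, so the
joint limit does not depend on the subsequence.

It remains to bound the tails of $Y_r$. With $\bar r=At^{-6/5}$, Eq.~\eqref{eq:L2} gives
$\av{(N_\infty(t)-\bar r)^2}\le C(\bar r+\bar r^{4/3})$. Chebyshev's inequality yields
$\Pr(|Y_r|>y)\le Cy^{-2}$ for $1\le y\le r^{1/3}/2$. For larger $y$ it yields
$\Pr(Y_r>y)\le Cr^{-2/3}(yr^{-1/3})^{-6/5}$, while $Y_r\ge-r^{1/3}$ always. Thus
$\Pr(|Y_r|>y)\le Cy^{-6/5}$ for all $y\ge1$. The convergence therefore holds in the mean, which
proves Eq.~\eqref{eq:second}.

\section{Random walk on a periodic lattice}\label{sec:RW}

We now prove Eq.~\eqref{eq:RW}. Put $V=L^3$, and let the walk jump at unit rate for a time
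$uV$. This changes the number of steps by $O(L^{3/2})$ in root mean square. One step changes
$\Sigma_F$ by at most $2b^3$, so the difference is absorbed in ${\cal R}$.

Let $P$ be the transition matrix and $\mu_k=1-\frac13\sum_i\cos(2\pi k_i/L)$ the eigenvalues
of $1-P$. The resolvent without its zero mode is
\begin{equation}\label{eq:g}
g_z(x)=\frac1V\sum_{k\ne0}\frac{e^{2\pi ik\cdot x/L}}{\mu_k-z/V}=g(x)+zh(x)+\cdots .
\end{equation}
Since $\mu_k\ge ck^2/L^2$ for $|k_i|\le L/2$, the coefficient of $z^j$ is at most $(C/L)^{j+1}$
for $j\ge1$, and $\nabla h=O(L^{-3}\ln L)$. Moreover,
\begin{equation}\label{eq:sums}
\sum_xg(x)=\sum_xh(x)=0,\qquad \sum_xg(x)^2=Vh(0)=O(L).
\end{equation}
We also use the standard estimates $g-G=O(1/L)$ and $\nabla(g-G)=O(L^{-2})$ for $|x|\le L/2$,
obtained by summing the heat kernel over periodic images. The constant
$\zeta_L=L(G(0)-g(0))$ tends to $3/(2\pi)$ times the Madelung constant $2.8373$ of the
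simple cubic lattice~\cite{Hasimoto}.

Averages of $F$ follow from the probabilities $p_K$ that sets $K$ are vacant. Direct
inclusion--exclusion would amplify errors exponentially in $b^3$, and we avoid this by a choice
of norm. A function of the subsets $K$ of a finite set $U$ can be written uniquely as
\[
\Psi(K)=\sum_{E\subset U}\psi(E)\,\mathbf 1(E\cap K=\emptyset),\qquad\text{and we set}\qquad
\|\Psi\|=\sum_E|\psi(E)| .
\]
This norm is submultiplicative under pointwise products, and
$\max|\Psi|\le\|\Psi\|\le3^{|U|}\max|\Psi|$. For $\Psi=p_K$, the weights $\psi$ are the law of the
visited part of $U$. An error in this norm therefore bounds the error in the mean of any observable
bounded by 1. In particular $\|e^{-u\cp K}\|=1$.

The entries of $G_K^{-1}$, padded with zeros, have bounded norm. This follows from the
first-return formula
\[
G_K^{-1}(x,y)=\mathbf 1(x,y\in K)\Big(\delta_{xy}-\sum_{\pi:\,x\to y}6^{-|\pi|}\,
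\mathbf 1(\text{the interior of $\pi$ avoids }K)\Big),
\]
where the paths $\pi$ have length $|\pi|\ge1$ and total weight at most $G(0)$.

We take $U$ to be one cube of side $b$, or two cubes displaced by $x$ with $|x|\ge b^C$. In the
second case $K=K_1\cup K_2$. The matrix $g_z$ restricted to $K$ differs from the block matrix
$G_{K_1}\oplus G_{K_2}$ by $O(1/|x|)$, and for one cube it differs from $G_K$ by $O(1/L)$.
The Neumann series for its inverse thus converges in norm. Let $a_K(z)$ be the sum of the entries of
this inverse. Up to Eq.~\eqref{eq:covF}, all error terms are in norm and carry an unwritten
factor $b^C$.

As in Ref.~\cite{DK}, we use the transform of the hitting time. The full resolvent is
$g_z-1/z$, and decomposing at the first entrance into $K$ gives
\begin{equation}\label{eq:Laplace}
\int_0^\infty e^{zu}p_K(u)\,du=\frac1{a_K(z)-z},\qquad z<0 .
\end{equation}
By reversibility, $p_K(u)$ is a mixture of exponentials of total weight at most 1, whose rates
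are the poles of the right side. For small $\epsilon_0$, we have $|a_K|\ll L^{1/2}$ and $|a_K'|<1/2$ in
the disk $|z|\le L^{1/2}$. The disk therefore contains exactly one pole $z_K$, with weight
$1/(1-a_K'(z_K))$. The other poles contribute at most $3^{|U|}e^{-u\sqrt L}$ in norm, which is negligible.

The equation $z_K=a_K(z_K)$ is also a contraction in norm on the unit ball about
$\cp K_1+\cp K_2$ (about $\cp K$ for one cube). Hence $e^{-uz_K}$ has bounded norm and may be expanded.
Let $v=g_K^{-1}\mathbf 1$, $a=a_K(0)$ and $w=v^{\sf T}hv=O(L^{-2})$. Then
$a_K(z)=a-zw+O(L^{-3})$ and $a_K'(z)=-w+O(L^{-3})$ on that ball, so
\begin{equation}\label{eq:pK}
p_K=e^{-ua}\big(1+(ua-1)w\big)+O(L^{-3}).
\end{equation}
For one cube, $a=\cp K+(\zeta_L/L)(\cp K)^2+O(L^{-2})$. Multiplying $e^{-u\cp K}$ by $(\cp K)^2$
amounts to differentiating twice in $u$, and so
\begin{equation}\label{eq:meanF}
\av{\Sigma_F}=L^3f-uf''\zeta_LL^2+O(L).
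\end{equation}

For two cubes, let $v_i,a_i,w_i$ refer to $K_i$ alone, and put
$\Gamma(x)=v_1^{\sf T}gv_2=a_1a_2g(x)+O(|x|^{-2})$. Expanding in the off-diagonal block gives
\begin{align*}
a&=a_1+a_2-2\Gamma(x)+a_1a_2(a_1+a_2)g(x)^2,\\
w&=(a_1^2+a_2^2)h(0)+2a_1a_2h(x),\qquad w_i=a_i^2h(0),
\end{align*}
with errors $O(|x|^{-3}+L^{-3}\ln L)$. To the same accuracy, Eq.~\eqref{eq:pK} gives
\begin{align*}
p_K-p_{K_1}p_{K_2}=e^{-u(a_1+a_2)}\Big\{&2u^2a_1^2a_2^2\,g(x)^2+2u\Gamma(x)
+ua_1a_2(a_1+a_2)\big(h(0)-g(x)^2\big)\\
&+2a_1a_2(ua_1+ua_2-1)h(x)\Big\}.
\end{align*}
We sum over $x$ with the shapes of $K_1$ and $K_2$ fixed. The terms with $|x|<b^C$ cost $O(1)$, and the
errors add up to $O(\ln L)$. By Eq.~\eqref{eq:sums}, each of the last three terms in the braces
sums to zero. In the first term we replace $a_i$ by $\cp K_i$, at a cost $O(1)$. For two
observables this gives
\begin{equation}\label{eq:covF}
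\Cov(\Sigma_{F_1},\Sigma_{F_2})=2u^2f_1''f_2''\sum_{k\ne0}\mu_k^{-2}+O(L^3\ln L).
\end{equation}

The leading term has rank one, so one observable determines all the others. We choose the
number $\Sigma_0$ of vacant sites, for which $f_0=e^{-u/G(0)}$, and define
$Z_L=(\Sigma_0-\av{\Sigma_0})/(uf_0''L^2)$. The leading terms cancel in the variance of
$\Sigma_F-uf''L^2Z_L$. Since $|f''|\le b^C$, Eqs.~\eqref{eq:meanF} and \eqref{eq:covF} prove
Eq.~\eqref{eq:RW}. Equation~\eqref{eq:covF} also gives $\Var Z_L\to\Var Z_{\rm p}$.

To find the law of $Z_L$ we tilt the walk, a device used for large deviations in
Ref.~\cite{LS}. Let $x_t$ be the path, $T=uV$, and $e_k$ the real Fourier modes with mean square 1.
The variables $\xi_k^L=\sqrt{\mu_k/2T}\int_0^Te_k(x_t)\,dt$ have variance at most 1. For
fixed real $\theta_k$, finitely many of them nonzero, set
\[
\varphi\propto1+\sum_{k\ne0}\frac{\theta_ke_k}{\sqrt{2T\mu_k}},\qquad
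\sum_x\varphi(x)^2=V,\qquad {\cal U}=\frac{(1-P)\varphi}{\varphi}.
\]
Then $\varphi=1+O(L^{-1/2})$ and ${\cal U}=O(L^{-5/2})$. The stationary walk with jump rates
$\varphi(y)/6\varphi(x)$ has, relative to the original walk, the density
\[
{\cal D}=\varphi(x_0)\varphi(x_T)\exp\int_0^T{\cal U}(x_t)\,dt
=\exp\Big(\sum_k\big(\theta_k\xi_k^L-\tfrac12\theta_k^2\big)+o(1)\Big).
\]
The last form holds in probability. It follows by expanding ${\cal U}$ to second order in
$\theta$; the quadratic term has standard deviation $O(L^{-1/2})$ after integration. The spatial mean of
${\cal U}$ is $O(L^{-3})$ and the spectral gap is of order $L^{-2}$, so the top eigenvalue of
$4{\cal U}-(1-P)$ is $O(L^{-3})$. By the Feynman--Kac formula, $\av{{\cal D}^4}$ is bounded.

For the tilted walk and $K=\{x\}$, Eq.~\eqref{eq:Laplace} holds with
$a_K(z)=\varphi(x)^2/g_z^\varphi(x,x)$. Here $g_z^\varphi$ is the resolvent of $1-P-{\cal U}$
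without its zero mode $\varphi$. To compare it with $g$, add to each operator $L^{-2}$ times the
projector on its zero mode. This adds $1/L+O(L^{-3/2})$ to both diagonals. For $|z|\le L^{1/2}$
the two operators differ by $O(L^{-5/2})$ in operator norm. The unperturbed inverse has norm
$O(L^2)$ and columns of squared length $O(L)$. The resolvent identity then gives
$g_z^\varphi(x,x)=g(0)+O(L^{-3/2})$, and Cauchy's estimate bounds its $z$-derivative by $O(L^{-2})$
for $|z|\le L^{1/2}/2$. Thus $x$ is vacant with probability
$\exp(-u\varphi(x)^2/g(0))+O(L^{-3/2})$.

We expand in $\varphi^2-1$ and sum over $x$. The linear term vanishes, and
\[
\av{Z_L{\cal D}}=\frac{u}{2L^2}\sum_x\big(\varphi(x)^2-1\big)^2+o(1)
\ \to\ \frac3{2\pi^2}\sum_k\frac{\theta_k^2}{k^2}.
\]
Let $(Z',\xi)$ be any subsequential limit of $(Z_L,\xi^L)$. The bound on $\av{{\cal D}^4}$ allows
these averages to pass to the limit. From $\av{\cal D}=1$, the $\xi_k$ are independent standard
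normal variables. The last display then says that the conditional mean of $Z'$ given $\xi$ is
$Z_{\rm p}$. Since $\Var Z'\le\Var Z_{\rm p}$, we conclude that $Z'=Z_{\rm p}$. This proves
Eq.~\eqref{eq:Zp}.

Equation~\eqref{eq:RW} also locates the ranks. At most $L^{3-\delta}$ clusters have mass
$L^\delta$ or more, and $Q(L^\delta)\le L^{-\delta}$. For small $\delta>0$ the other clusters are
counted by Eq.~\eqref{eq:RW}, so $N(s)=L^3Q(s)+O(L^{3-\delta})$ in root mean square, uniformly in $s$.
{\em If} $s^{6/5}Q(s)\to A>0$ at $u_c$, as assumed in Ref.~\cite{HK}, then Eq.~\eqref{eq:sharp}
holds in the RW model for $1\ll L^3/r\le L^{\delta/2}$. Indeed, a fixed relative deviation
of $S_r$ has probability $O(L^{-\delta})$, while $S_r\le L^3/r$ bounds the ratio in
Eq.~\eqref{eq:sharp} by $CL^{\delta/12}$.

\section{Discussion}\label{sec:disc}

For the cable model we have proved the rank--size law proposed in Ref.~\cite{HK}, with a
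nonrandom amplitude and, in three dimensions, with its first correction. The existence of the
amplitudes and of the $X_r$ relies on the recent scaling limit theorem of Ref.~\cite{CD26}.
Equations~\eqref{eq:bounds}, \eqref{eq:RW} and \eqref{eq:N} do not. In
Eq.~\eqref{eq:second} the limit $L\to\infty$ is taken first, whereas Eq.~\eqref{eq:N} holds
at finite $L$.

The correction $r^{-1/3}$ decays slowly, so a fitted rank exponent approaches $5/6$ slowly.
The fluctuations are of the same order, larger than the $r^{-1/2}$ expected for independent
clusters. They are also shared by all large ranks, so averaging over nearby ranks in one sample does not
reduce them. They can instead be subtracted, by measuring $W$ in the cable model or,
for the counts in Eq.~\eqref{eq:RW}, the number of vacant sites.

We have not proved that the RW model has $\df=5/2$, nor extended Eq.~\eqref{eq:RW} to all
masses $s\ll L^{5/2}$. The following is therefore a prediction. Suppose that the extension
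holds, and that $Q=s^{-6/5}q\big((u-u_c)s^{1/5}\big)$ with a smooth scaling function $q$ and $A=q(0)$.
Then $Q''=q''(0)s^{-4/5}$ at $u_c$, and inversion gives
\begin{equation}\label{eq:pred}
S_r\approx\Big(\frac{AL^3}r\Big)^{5/6}\Big(1+\alpha\,\frac{Z_{\rm p}-\zeta}{r^{1/3}}\Big),
\qquad \alpha=\frac{5u_cq''(0)}{6A^{2/3}},
\end{equation}
which has the form of Eq.~\eqref{eq:second}. The tabulated sums $\sum k^{-4}\approx16.532$ and
$\sum k^{-6}\approx8.402$~\cite{JI} give $Z_{\rm p}$ a standard deviation $0.874$ and a skewness
$0.354$. Unless $\alpha=0$, the skewness of $S_r$ at large rank should therefore have magnitude $0.354$, and
$M_r$ should miss the pure power law by $1.55$ standard deviations of $S_r$. Neither number
involves a fitted parameter, and both can be tested by simulations like those of Ref.~\cite{HK}.

\begin{thebibliography}{99}
\bibitem{SA} D. Stauffer and A. Aharony, {\em Introduction to Percolation Theory}, 2nd ed.
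(Taylor and Francis, London, 1991).
\bibitem{Weinrib} A. Weinrib, Phys. Rev. B {\bf 29}, 387 (1984).
\bibitem{Abete} T. Abete, A. de Candia, D. Lairez, and A. Coniglio, Phys. Rev. Lett. {\bf 93}, 228301 (2004).
\bibitem{KK} Y. Kantor and M. Kardar, Phys. Rev. E {\bf 100}, 022125 (2019).
\bibitem{Sznitman} A.-S. Sznitman, Ann. Math. {\bf 171}, 2039 (2010).
\bibitem{Windisch} D. Windisch, Random walk on a discrete torus and random interlacements, arXiv:0802.3654.
\bibitem{Chalhoub} C. Chalhoub, A. Drewitz, A. Pr\'evost, and P.-F. Rodriguez, Universality classes for
percolation models with long-range correlations, arXiv:2403.18787.
\bibitem{Lupu} T. Lupu, Ann. Probab. {\bf 44}, 2117 (2016).
\bibitem{Jan} N. Jan, D. Stauffer, and A. Aharony, J. Stat. Phys. {\bf 92}, 325 (1998).
\bibitem{Sen} P. Sen, J. Phys. A {\bf 32}, 7673 (1999).
\bibitem{Borgs} C. Borgs, J. T. Chayes, H. Kesten, and J. Spencer, Commun. Math. Phys. {\bf 224}, 153 (2001).
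\bibitem{HK} R. Halifa Levi and Y. Kantor, Large clusters in a correlated percolation model, arXiv:2601.12309.
\bibitem{DPR24} A. Drewitz, A. Pr\'evost, and P.-F. Rodriguez, Cluster volumes for the Gaussian free field
on metric graphs, arXiv:2412.06772.
\bibitem{CDiic} Z. Cai and J. Ding, Incipient infinite clusters and volume growth for Gaussian free fields
and loop soups on metric graphs, arXiv:2412.05709.
\bibitem{DPR26} A. Drewitz, A. Pr\'evost, and P.-F. Rodriguez, Fractal dimension of critical Gaussian free
field sign clusters, arXiv:2610.03703.
\bibitem{CD26} Z. Cai and J. Ding, Scaling limit of critical loop soup clusters in three, four, and five
dimensions, arXiv:2609.08702.
\bibitem{MM} M. McAuley and S. Muirhead, Limit theorems for the number of sign and level-set clusters of the
Gaussian free field, arXiv:2501.14707.
\bibitem{DK} P. Dey and D. Kim, Fluctuation results for size of the vacant set for random walks on discrete
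torus, arXiv:2108.06450.
\bibitem{DM} R. L. Dobrushin and P. Major, Z. Wahrsch. Verw. Gebiete {\bf 50}, 27 (1979).
\bibitem{LW} T. Lupu and W. Werner, Probab. Theory Relat. Fields {\bf 171}, 775 (2018).
\bibitem{CDarm} Z. Cai and J. Ding, One-arm probabilities for metric graph Gaussian free fields below and at
the critical dimension, arXiv:2406.02397.
\bibitem{SW} S. Sheffield and W. Werner, Ann. Math. {\bf 176}, 1827 (2012).
\bibitem{LeJan} Y. Le Jan, {\em Markov Paths, Loops and Fields} (Springer, Heidelberg, 2011).
\bibitem{LL} G. F. Lawler and V. Limic, {\em Random Walk: A Modern Introduction} (Cambridge University Press, 2010).
\bibitem{GPS} C. Garban, G. Pete, and O. Schramm, J. Amer. Math. Soc. {\bf 26}, 939 (2013).
\bibitem{ALS} J. Aru, T. Lupu, and A. Sep\'ulveda, Excursion decomposition of the 2D continuum Gaussian free
field, arXiv:2304.03150.
\bibitem{Janson} S. Janson, {\em Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
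\bibitem{Hasimoto} H. Hasimoto, J. Fluid Mech. {\bf 5}, 317 (1959).
\bibitem{LS} X. Li and A.-S. Sznitman, Electron. J. Probab. {\bf 19}, no. 17 (2014).
\bibitem{JI} J. E. Jones and A. E. Ingham, Proc. R. Soc. London A {\bf 107}, 636 (1925).
\end{thebibliography}
\end{document}
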